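\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Crosscap numbers of cable knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the crosscap number of an arbitrary cable knot in terms of its companion, and find the boundary slopes of all surfaces realizing it. For iterated torus knots, and more generally for graph knots, we compute the least genus at every boundary slope. We also prove that a torus knot has only one non-orientable spanning surface of least genus up to isotopy, as Teragaito expected.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The \textit{crosscap number} $c(K)$ of a non-trivial knot $K\subset S^3$, introduced by Clark \cite{C}, is the least first Betti number $\beta_1(F)$ of a connected non-orientable surface $F$ spanning $K$. Teragaito \cite{T} computed it for torus knots. He also showed that all surfaces realizing it for a given torus knot have the same boundary slope, and suggested that they are isotopic. Crosscap numbers have since been found for $2$-bridge knots \cite{HiT}, pretzel knots \cite{IM} and alternating knots \cite{AK}, and Jaco, Rubinstein, Spreer and Tillmann \cite{JRST} gave an algorithm for arbitrary knots. Recently Yanagida \cite[Theorem 4.4]{Y} used signatures to show that a $(p,q)$-cable with $p$ even and $q>1$ has the same crosscap number as the torus knot $T(p,q)$, whatever its companion is. For odd $p$ the answer depends on the companion, and we know of no earlier general formula.

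In this paper we extend Teragaito's theorem to all cable knots, sharpen it to a formula for every boundary slope, and prove the uniqueness that he suggested.

Let $E(J)$ be the exterior of a knot $J$. A slope $a/b$ on $\partial E(J)$, written in lowest terms, is \textit{even} if $a$ is even. These are the slopes that vanish in $H_1(E(J);\mathbb Z_2)$. For an even slope $\alpha$, let $h_J(\alpha)$ be the least $\beta_1$ of a connected surface in $E(J)$, orientable or not, whose boundary is one curve of slope $\alpha$. For non-trivial $J$, the number $h_J(\alpha)-1$ is the norm of $\alpha$ studied in \cite{JRST}, where it is shown to be computable. Spanning surfaces correspond to integer slopes.

Joining two even slopes when their intersection number is $2$ gives a tree, whose distance we denote by $d$. For the trivial knot $U$, it is known \cite{BW,R} that
\begin{equation}\label{BW}
h_U(a/b)=d(a/b,0)=N(|a|,b)\qquad(b>0).
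\end{equation}
Here $N(x,y)$ is the Bredon--Wood invariant, the least genus of a closed non-orientable surface in the lens space $L(x,y)$, and $N(0,1)=0$. It can be read off from the continued fraction of $x/y$. By translation, $d(a/b,m)=N(|a-mb|,b)$ for each even integer $m$.

The cable knot $J_{p,q}$ is the curve $q\mu+p\lambda$ on $\partial N(J)$, where $\mu,\lambda$ are the meridian and preferred longitude of $J$. We always assume that $p\ge2$ and $\gcd(p,q)=1$, and that $|q|\ge2$ if $J$ is trivial. When $pq$ is odd, there are unique integers $r,s,\varepsilon$ with
\[
0<r<p,\qquad s\ \text{even},\qquad sp-rq=\varepsilon\in\{1,-1\}.
\]
Note that $r$ is odd.

\begin{theorem}\label{main}
Let $J$ be any knot, let $K=J_{p,q}$, and let $F$ be a non-orientable spanning surface of $K$ with $\beta_1(F)=c(K)$.
\begin{itemize}
\item[(1)] If $p$ is even, then $c(K)=N(p,|q|)$ and $F$ has boundary slope $pq$.
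\item[(2)] If $q$ is even, then $c(K)=h_J(q/p)$ and $F$ has boundary slope $pq$.
\item[(3)] If $pq$ is odd, put
\[
\gamma_1=\frac sr,\quad \gamma_2=\frac{2q-s}{2p-r},\quad \gamma_3=\frac{2q-3s}{2p-3r},\quad h_0=\min\{h_J(\gamma_1),h_J(\gamma_2)\}.
\]
Then $c(K)=N(p-r,p)+h_0$, and $F$ has boundary slope $pq+\varepsilon$, $pq-\varepsilon$ or $pq-3\varepsilon$. The first slope occurs for some such $F$ if and only if $h_J(\gamma_1)=h_0$, the second if and only if $h_J(\gamma_2)=h_0$, and the third if and only if $2r<p$ and $h_J(\gamma_3)=h_0-1$.
\end{itemize}
\end{theorem}

The value in (1) is Yanagida's when $|q|>1$. By (2), the value of $h_J$ at any non-integral even slope is itself the crosscap number of a cable, so the appearance of $h_J$ is unavoidable.

To iterate the formula we need all of $h_K$. Write $\bar\alpha$ for the even integer nearest to an even slope $\alpha$, and put $\delta(\alpha)=d(\alpha,\bar\alpha)$. We call $J$ \textit{integral} if $h_J(\alpha)=h_J(\bar\alpha)+\delta(\alpha)$ for all $\alpha$. The trivial knot is integral by \eqref{BW}.

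\begin{theorem}\label{all}
Let $K=J_{p,q}$, where $p$ is even or $J$ is integral. Put $\rho=pq$ if $pq$ is even, and $\rho=pq+\varepsilon$ if $pq$ is odd. Then for every even slope $\alpha$,
\[
h_K(\alpha)=
\begin{cases}
c(K)+d(\alpha,\rho)&\text{if $J$ is non-trivial},\\
\min\{c(K)+d(\alpha,\rho),\ (p-1)(|q|-1)+d(\alpha,0)\}&\text{if $J$ is trivial}.
\end{cases}
\]
In particular, $K$ is integral and every surface realizing $c(K)$ has slope $\rho$. If $pq$ is odd, then $c(K)=N(p-r,p)+h_J(s/r)$.
\end{theorem}

\begin{theorem}\label{sum}
If $J_1,J_2$ are non-trivial and $J_1$ is integral, then $K=J_1\sharp J_2$ is integral, and
\[
h_K(\alpha)=\delta(\alpha)+\min\{h_{J_1}(m_1)+h_{J_2}(m_2): m_1,m_2\in2\mathbb Z,\ m_1+m_2=\bar\alpha\}.
\]
\end{theorem}

A \textit{graph knot} is a knot obtained from $U$ by cablings and connected sums. Thus every graph knot $K$ is integral, and $h_K$ is the minimum of an explicit finite list of functions $w+d(\,\cdot\,,m)$. Under connected sum the pairs $(w,m)$ add. For iterated torus knots, which include all algebraic knots, Theorems \ref{main} and \ref{all} immediately give the following.

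\begin{corollary}\label{iterated}
Let $K_0=U$ and $K_i=(K_{i-1})_{p_i,q_i}$. Define $r_i,s_i,\rho_i$ from $(p_i,q_i)$ as above. If $p_i$ is even, then $c(K_i)=N(p_i,|q_i|)$. If $p_i$ is odd, put $(\nu_i,\tau_i)=(0,q_i/p_i)$ for even $q_i$, and $(\nu_i,\tau_i)=(N(p_i-r_i,p_i),s_i/r_i)$ for odd $q_i$. Then
\[
c(K_i)=\nu_i+
\begin{cases}
d(\tau_1,0)&\text{if $i=1$},\\
\min\{c(K_1)+d(\tau_2,\rho_1),\ (p_1-1)(|q_1|-1)+d(\tau_2,0)\}&\text{if $i=2$},\\
c(K_{i-1})+d(\tau_i,\rho_{i-1})&\text{if $i\ge3$}.
\end{cases}
\]
\end{corollary}

The case $i=1$ is Teragaito's theorem, in the form in which he constructs the surfaces \cite[Section 4]{T}. Our last result confirms the suggestion that ends his paper.

\begin{theorem}\label{unique}
Let $K$ be a non-trivial torus knot, or any cable knot $J_{p,q}$ with $p$ even. Then any two non-orientable spanning surfaces realizing $c(K)$ are isotopic in $E(K)$.
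\end{theorem}

As in \cite{T}, we cut a surface along the cabling annulus. The resulting positions are analogues of Frohman's pseudo-vertical and pseudo-horizontal surfaces \cite{F}, which Du \cite{D} used to compute $\mathbb Z_2$-Thurston norms of Seifert manifolds. The tree of slopes and its relation to boundary compressions come from \cite{BW,R}; see also \cite{Ba,JRST}. The new ingredient is an estimate in this tree that replaces Teragaito's disk splittings and applies to every companion and every slope.

\section{Preliminaries}\label{pre}

Surfaces are compact and properly embedded, and incompressibility is meant in the geometric sense. We write $\Delta$ for the intersection number of two slopes.

Write the slopes on a torus as reduced fractions, with $\infty=1/0$. They fall into three \textit{classes} according to the parities of numerator and denominator, and each triangle of the Farey tessellation has one vertex in each class. Let $P(x)$ be the union of the triangles with vertex $x$. As $x$ runs over one class, the polygons $P(x)$ tile the hyperbolic plane, and $P(x),P(x')$ share a side exactly when $\Delta(x,x')=2$. So each class is a tree, and its distance $d$ does not depend on the basis. A function $H$ on such a tree is \textit{Lipschitz} if $|H(x)-H(x')|\le d(x,x')$.

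A fraction $x$ with denominator $n\ge2$ has Farey parents $x^-<x<x^+$. Their denominators satisfy $n^-+n^+=n$ and $|x-x^\pm|=1/(nn^\pm)$. Recall that a fraction strictly between two Farey neighbors has larger denominator than both. If $x$ has odd denominator, let $\bar x$ be the integer in the class of $x$ with $|x-\bar x|<1$, and put $\delta(x)=d(x,\bar x)$.

\begin{lemma}\label{tree}
Let $x$ have denominator $n\ge1$.
\begin{itemize}
\item[(1)] If $n$ is even, then $d(x,\infty)\le n/2$.
\item[(2)] If $n$ is odd, then $\delta(x)\le n|x-\bar x|/2$, and $d(x,z)=\delta(x)+|\bar x-z|/2$ for each integer $z$ in the class of $x$.
\item[(3)] If $n\ge3$ is odd and $x'$ is in the class of $x$, then $x$ lies on the path from $\bar x$ to $x'$ if and only if $x^-<x'<x^+$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n\ge2$, the geodesic from $x^-$ to $x^+$ is a side of $P(x)$. It separates the polygons of the vertices in $(x^-,x^+)$ from the others, which gives (3). The polygon across it belongs to a slope with denominator $|n^+-n^-|\le n-2$, which gives (1) by induction. The inequality in (2) is (1) applied to $1/(x-\bar x)$. The equality holds because the vertical geodesics over $z\pm1$ are sides of $P(z)$ for every integer $z$.
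\end{proof}

\begin{lemma}\label{basic}
Let $J$ be a knot.
\begin{itemize}
\item[(1)] The function $h_J$ is Lipschitz, and a surface realizing $h_J(\alpha)$ is incompressible.
\item[(2)] Let $G\subset E(J)$ be a surface without closed components, bounded by $g$ essential curves of slope $\alpha$. If $g$ is odd, then $\alpha$ is even. If $G$ has no disk component, then $\chi(G)\le0$, and $1-\chi(G)\ge h_J(\alpha)$ for odd $g$. If $G$ has a disk component, then $J$ is trivial, $\alpha=0$, and $\chi(G)\le g$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $\Delta(\alpha,\alpha')=2$, then surgery along one arc changes a curve of slope $\alpha$ into a curve of slope $\alpha'$. Attaching the corresponding band raises $\beta_1$ by one. Next, a compression raises $\chi$ by two, and a closed component split off by it is not a sphere and so has $\chi\le0$. Hence the component with boundary has smaller $\beta_1$.

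(2) Only the inequality involving $h_J$ needs proof. Some component $G'$ has an odd number of boundary curves, and $\chi(G')\ge\chi(G)$. Join all but one of these curves in adjacent pairs by annuli of $\partial E(J)$, and push the annuli inward. The result has connected boundary and Euler characteristic $\chi(G')$.
\end{proof}

By Lemmas \ref{tree}(2) and \ref{basic}(1), $J$ is integral if and only if $h_J$ is the minimum of a family of functions $w+d(\,\cdot\,,m)$ with $m\in2\mathbb Z$.

Let $\Gamma(K)$ be the minimum of $h_K$ on the even integers. Orientable spanning surfaces have slope $0$. So if this minimum is attained at a non-zero slope, then $c(K)=\Gamma(K)$.

From now on, $K$ is a cable $J_{p,q}$ or a sum $J_1\sharp J_2$ of non-trivial knots. The cabling or decomposing annulus $A$ is incompressible and cuts $E(K)$ into two knot exteriors $M_1,M_2$. For a cable these are $E(J)$ and a solid torus $V$ with core $J$, which we regard as the exterior of a trivial knot. Let $f$ be the core of $A$. Its slope on $\partial E(K)$ is $pq$ for a cable and $\infty$ for a sum. Put
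\[
T_1=\partial M_1,\quad T_2=\partial M_2,\quad T_3=\partial E(K),\quad A_i=T_i\cap T_3\quad(i=1,2).
\]

The union $A\cup A_1\cup A_2$ is a product $\Theta\times S^1$, where $\Theta$ is a theta graph and the fibers are parallel to $f$. A section of this product gives curves $e_i\subset T_i$, which we orient so that $e_1+e_2+e_3=0$ as cycles. We call $b/n$ the \textit{coordinate} of the slope of $ne_i+bf$. Let $\mathcal T_i$ be the tree of coordinates of the even slopes on $T_i$. Let $h_1,h_2,h_3$ be the functions $h$ of $M_1,M_2,E(K)$ in these coordinates. If $M_i$ is a solid torus, then $h_i$ is the distance from its meridian, by \eqref{BW}.

For a cable we choose the section so that $e_3$ is a meridian of $K$. Pushing $A_1,A_2$ across $N(K)$ identifies both $T_1$ and $T_2$ with $\partial N(J)$, and then $e_1=-e_2$. We may take $e_2$ to be any class meeting $f$ once.

Suppose that each of $A,A_1,A_2$ carries $n\ge1$ disjoint spanning arcs, with common endpoints. They form $\gcd(n,b_i)$ parallel essential curves on $T_i$, of total class $ne_i+b_if$, where
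\begin{equation}\label{zero}
b_1+b_2+b_3=0.
\end{equation}
Indeed, the $b_i$ are the cyclic differences of the amounts of twisting in the three annuli. For the same reason, every triple satisfying \eqref{zero} arises. Gluing surfaces in $M_1$ and $M_2$ along the $n$ arcs in $A$ therefore gives
\begin{equation}\label{glue}
h_3(x_3)\le n-1+h_1(x_1)+h_2(x_2)
\end{equation}
whenever the $x_i\in\mathcal T_i$ have sum zero and all have denominator $n$.

Let $F$ realize $h_K(\alpha)$, and put $n=\Delta(\alpha,f)$. We call $F$ \textit{standard} if one of the following holds:
\begin{itemize}
\item $n>0$, $\partial F$ is transverse to the fibers, and $F\cap A$ consists of $n$ spanning arcs;
\item $n=0$, $\partial F$ misses $A$, and $F\cap A$ consists of cores of $A$.
\end{itemize}
For standard $F$, put $G_i=F\cap M_i$ and $w_i=1-\chi(G_i)$. Then
\begin{equation}\label{cut}
h_K(\alpha)=n-1+w_1+w_2.
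\end{equation}
If $n>0$, define $b_i$ as above, and put $x_i=b_i/n$ and $g_i=\gcd(n,b_i)$. Then $g_3=1$ and $x_3$ is the coordinate of $\alpha$.

\begin{lemma}\label{standard}
A surface $F$ realizing $h_K(\alpha)$ is isotopic to a standard one in each of the following cases.
\begin{itemize}
\item[(1)] $n\le1$.
\item[(2)] $K$ is a cable, $\alpha$ is an integer, and $h_K(\alpha)=\Gamma(K)$.
\item[(3)] For some Lipschitz function $H$, the slope $\alpha$ minimizes $h_K$ among the slopes at which $h_K<H$.
\end{itemize}
\end{lemma}

\begin{proof}
Make $\partial F$ transverse to the fibers, or disjoint from $A$ if $n=0$, and make $F$ transverse to $A$. Since $F$ is incompressible and $E(K)$ is irreducible, we can remove the circles of $F\cap A$ that are inessential in $A$.

If $F$ is not standard now, then $F\cap A$ has an arc that is inessential in $A$, so $n\ge2$. An outermost such arc cuts off a disk whose arc on $T_3$ joins the two sides of $\partial F$. Boundary-compressing along this disk gives a connected surface with connected boundary, of slope $\alpha'$ say, where
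\[
d(\alpha,\alpha')=1,\qquad \Delta(\alpha',f)\le n-2,\qquad h_K(\alpha')\le h_K(\alpha)-1.
\]
In case (3), we get $h_K(\alpha')<H(\alpha)-1\le H(\alpha')$, contrary to the choice of $\alpha$. In case (2), $\alpha=pq\pm n$ and $\alpha'=\alpha+2/j$ with $j$ odd. Then $|2\pm nj|=\Delta(\alpha',f)\le n-2$ forces $|j|=1$. So $\alpha'$ is an integer, contrary to $h_K(\alpha)=\Gamma(K)$.
\end{proof}

\begin{lemma}\label{disks}
If $F$ is standard and both $G_1,G_2$ have disk components, then $K$ is the torus knot $T(p,q)$, $\alpha=0$, and $h_K(0)\ge(p-1)(|q|-1)$.
\end{lemma}

\begin{proof}
We have $n>0$ because $A$ is incompressible. Both $M_i$ are solid tori, and both $\partial G_i$ consist of meridians. So the classes $ne_i+b_if$ vanish in $H_1(E(K))$ for $i=1,2$, hence also for $i=3$, and $\alpha=0$. Therefore $n=p|q|$ and $\{g_1,g_2\}=\{p,|q|\}$. Now use \eqref{cut} and $w_i\ge1-g_i$.
\end{proof}

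\section{The case where $pq$ is even}\label{even}

Here $f$ is an even slope of exactly one of the two pieces, and we call that piece $M_1$. Thus $M_1=V$ if $p$ is even, and $M_1=E(J)$ if $q$ is even. Put $c_0=h_1(\infty)$. This equals $N(p,|q|)$ in the first case and $h_J(q/p)$ in the second. A surface in $M_1$ bounded by the core of $A_1$ shows that $h_K(pq)\le c_0$.

\begin{lemma}\label{evenbound}
Let $F$ be standard. Then $w_1\ge c_0-n/2$ and $w_2\ge1-n/3$. If $G_2$ has no disk component, then $w_2\ge1$.
\end{lemma}

\begin{proof}
If $n=0$, there are no disk components. The number of curves in $\partial G_2$ is even, because $f$ is not an even slope of $M_2$. So the number in $\partial G_1$ is odd, and Lemma \ref{basic}(2) applies.

Let $n>0$. Since $\alpha$ and $pq$ are even slopes, $n$ is even and $b_3$ is odd. The class $ne_2+b_2f$ bounds modulo $2$ in $M_2$, so $b_2$ is even. Hence $b_1$ and $g_1$ are odd, and the denominator $n'=n/g_1$ of $x_1$ is even. If $G_1$ has no disk component, then
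\[
w_1\ge h_1(x_1)\ge c_0-d(x_1,\infty)\ge c_0-n/2.
\]
Otherwise $x_1$ is the meridian of the solid torus $M_1$, so $c_0=d(x_1,\infty)\le n'/2$. In this case $w_1\ge1-g_1\ge(1-g_1)n'/2\ge c_0-n/2$.

If $G_2$ has no disk component, then $w_2\ge1$. Otherwise $M_2$ is a solid torus whose meridian meets $f$ in an odd number of points, at least three. So $g_2\le n/3$ and $w_2\ge1-n/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
A spanning surface realizing $\Gamma(K)$ can be made standard. By \eqref{cut} and Lemma \ref{evenbound}, $c_0\ge\Gamma(K)\ge c_0+n/6$. So $\Gamma(K)=c_0$ and the slope is $pq$. Since $pq\ne0$, we have $c(K)=\Gamma(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all} for even $pq$]
Let $H$ be the function claimed to equal $h_K$. It is Lipschitz. We have $h_K\le H$ by Lemma \ref{basic}(1), since a torus knot has a Seifert surface with $\beta_1=(p-1)(|q|-1)$. If $J$ is trivial, we may exchange the two solid tori and assume that $q$ is even.

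Suppose that $h_K\ne H$. By Lemma \ref{standard}(3), there is a standard $F$ with $h_K(\alpha)<H(\alpha)$. Lemma \ref{tree}(1) gives $H(\alpha)\le c_0+n/2$, so $G_2$ has a disk component by Lemma \ref{evenbound}. Hence $q$ is even, $M_2=V$, $p\ge3$, and $J$ is integral. By Lemma \ref{disks}, $G_1$ has no disk component.

Put $k=g_2=n/p$, a positive even integer. On $\partial N(J)$, the curves $\partial G_2$ have class $\pm k\mu$. By \eqref{zero}, $\partial G_1$ has class $\pm(k\mu+lf)$, where $l=\pm b_3$ is odd. Its slope $\gamma$ therefore satisfies $|\gamma-q/p|=k/(|l|p)\le k/3$, and $w_1\ge h_J(\gamma)$.

Put $j=|\bar\gamma-\overline{q/p}|/2$. Since $|\gamma-\bar\gamma|\le\delta(\gamma)$, we have
\[
2j<\delta(\gamma)+k/3+1\le2\delta(\gamma)+k,
\]
so $j-\delta(\gamma)\le k/2-1$. Also $\delta(q/p)\le(p-1)/2$ by Lemma \ref{tree}(2). As $J$ is integral,
\[
c_0-h_J(\gamma)\le j+\delta(q/p)-\delta(\gamma)\le\frac{k+p-3}2\le\frac{k(p-2)}2,
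\]
where the last step is $(k-1)(p-3)\ge0$. Now \eqref{cut} gives
\[
h_K(\alpha)\ge kp-1+\Bigl(c_0-\frac{k(p-2)}2\Bigr)+(1-k)=c_0+\frac n2,
\]
a contradiction. So $h_K=H$, and in particular $K$ is integral.
\end{proof}

\section{The case where $pq$ is odd}\label{odd}

In this section $K$ is a cable with $pq$ odd, or a connected sum. In both cases $f$ is not an even slope of $M_1$, $M_2$ or $E(K)$. So all vertices of the trees $\mathcal T_i$ have odd denominators. For an integer $z\in\mathcal T_3$, put
\[
H_0(z)=\min\{h_1(z_1)+h_2(z_2): z_i\in\mathcal T_i\cap\mathbb Z,\ z_1+z_2+z=0\},
\]
and extend this to $\mathcal T_3$ by $H_0(x)=H_0(\bar x)+\delta(x)$. This function is Lipschitz. By \eqref{glue} with $n=1$ and Lemma \ref{basic}(1), we have $h_3\le H_0$.

Let $F$ be standard. Then $n$ and the $g_i$ are odd, and $x_i\in\mathcal T_i$. Put
\[
y_i=x_i-\bar x_i,\qquad k_i=n|y_i|/2,\qquad \sigma=y_1+y_2+y_3=-(\bar x_1+\bar x_2+\bar x_3).
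\]
Each $k_i$ is an integer divisible by $g_i$. We have $k_i\le(n-1)/2$, and $\delta(x_i)\le k_i/g_i$ by Lemma \ref{tree}(2). Since $\bar x_i\equiv b_i\pmod2$ and $|\sigma|<3$, we have $\sigma\in\{0,\pm2\}$. Finally, put
\[
\eta_i=w_i-h_i(\bar x_i)+k_i\qquad(i=1,2).
\]

\begin{lemma}\label{oddbound}
We have $\eta_1,\eta_2\ge0$, and the following hold.
\begin{itemize}
\item[(1)] If $\sigma=0$, then $h_3(x_3)\ge H_0(\bar x_3)+k_3\ge H_0(x_3)$.
\item[(2)] If $\sigma=\pm2$, then all $y_i$ are non-zero with the sign of $\sigma$, $k_1+k_2+k_3=n$, and
\[
h_3(x_3)\ge H_0(\bar x_3+\sigma)+k_3-1+\eta_1+\eta_2.
\]
\item[(3)] If $h_3(x_3)<H_0(x_3)$, then $\sigma=\pm2$ and $\eta_1,\eta_2\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
If $G_i$ has no disk component, then
\begin{equation}\label{nodisk}
w_i\ge h_i(x_i)\ge h_i(\bar x_i)-\delta(x_i)\ge h_i(\bar x_i)-k_i/g_i.
\end{equation}
Otherwise $x_i$ is the meridian of the solid torus $M_i$, with denominator $p$ or $|q|$. So $k=k_i/g_i\ge1$ and $h_i(\bar x_i)=\delta(x_i)\le k$. Then $w_i\ge1-g_i\ge k(1-g_i)\ge h_i(\bar x_i)-k_i$. In either case $\eta_i\ge0$.

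Since $\bar x_1+\bar x_2+(\bar x_3+\sigma)=0$, equation \eqref{cut} gives
\[
h_3(x_3)\ge H_0(\bar x_3+\sigma)+n-1-k_1-k_2+\eta_1+\eta_2.
\]
If $\sigma=0$, then one of the $k_i$ is the sum of the other two. So $k_1+k_2+k_3\le n-1$, which proves (1). If $\sigma=\pm2$, then all $y_i$ have the sign of $\sigma$ because $|y_i|<1$. So $k_1+k_2+k_3=n$, which proves (2). In that case $H_0(\bar x_3+\sigma)+k_3-1\ge H_0(x_3)-2$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
Take $e_1,e_2,-e_3$ to be the preferred longitudes of $J_1,J_2,K$. Then the coordinates on $T_1,T_2$ are the usual slopes and $x_3=-\alpha$. So the assertion is $h_3=H_0$.

If this fails, Lemma \ref{standard}(3) gives a standard $F$ with $h_3(x_3)<H_0(x_3)$. By Lemma \ref{oddbound}, $y_1\ne0$ and $\eta_1\le1$. But $J_1$ is non-trivial and integral, so $w_1\ge h_1(x_1)=h_1(\bar x_1)+\delta(x_1)$. Hence $\eta_1\ge\delta(x_1)+k_1\ge2$, a contradiction.
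\end{proof}

Now let $K=J_{p,q}$. Take $M_1=V$, $M_2=E(J)$, and $e_2=-e_1=s\mu+r\lambda$. We describe the three coordinates.

On $T_1$, we have $pe_1+rf=-\varepsilon\mu$, so the meridian of $V$ has coordinate $r/p$. Thus $\mathcal T_1$ is the class of odd numerators and denominators, and $\overline{r/p}=1$. For odd integers $z$,
\[
h_1(z)=\nu+|z-1|/2,\qquad\text{where }\nu=\delta(r/p)=N(p-r,p).
\]

On $T_2$, the coordinate $x$ corresponds to the slope $(s+qx)/(r+px)$ of $J$. So $0,-2,-2/3\in\mathcal T_2$ correspond to $\gamma_1,\gamma_2,\gamma_3$.

The curves $e_1\subset V$ and $e_2\subset E(J)$ have linking numbers $-rq$ and $sp$ with $K$. Hence $e_3$ is $-\varepsilon$ times the meridian of $K$, and the coordinate $x$ on $T_3$ corresponds to the slope $pq-\varepsilon/x$.

Since $h_2$ is Lipschitz, the minimum defining $H_0(z)$ is attained at $z_1=1$:
\begin{equation}\label{Hzero}
H_0(z)=\nu+h_2(-1-z).
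\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(3)]
By Lemmas \ref{standard}(1) and \ref{oddbound}(1), $h_3(\pm1)=H_0(\pm1)$. By \eqref{Hzero}, this says that
\[
h_K(pq+\varepsilon)=\nu+h_J(\gamma_1),\qquad h_K(pq-\varepsilon)=\nu+h_J(\gamma_2).
\]
So $\Gamma(K)\le c_0$, where $c_0=\min\{H_0(1),H_0(-1)\}=\nu+h_0$.

Suppose that a spanning surface $F$ of any other slope realizes $\Gamma(K)$, and make it standard. Then $x_3=\pm1/n$ with $n\ge3$. So $\bar x_3=\pm1$, $y_3$ has the opposite sign, and $k_3=(n-1)/2$. Lemma \ref{oddbound}(1) excludes $\sigma=0$. Hence $\bar x_3+\sigma=-\bar x_3$, and Lemma \ref{oddbound}(2) gives
\[
\Gamma(K)\ge c_0+(n-3)/2+\eta_1+\eta_2.
\]
Thus $\Gamma(K)=c_0$ in all cases. Since $pq\pm1\ne0$, we obtain $c(K)=c_0$.

It remains to examine this $F$, for which $n=3$ and $\eta_1=\eta_2=0$. Here all $k_i=1$, all $g_i=1$, and the $y_i$ are all $2/3$ or all $-2/3$. So $h_1(x_1)\le w_1=h_1(\bar x_1)-1$, which means that $x_1$ lies on the path from $\bar x_1$ to $r/p$. By Lemma \ref{tree}(3), $x_1=1/3$ and $2r<p$. Hence all $y_i=-2/3$, $x_3=1/3$ and $x_2=-2/3$. The slope of $F$ is $pq-3\varepsilon$, and \eqref{cut} gives $c_0\ge\nu+1+h_J(\gamma_3)$.

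Conversely, if $2r<p$, then $h_1(1/3)=\nu-1$, and \eqref{glue} gives
\[
c_0\le h_K(pq-3\varepsilon)\le\nu+1+h_J(\gamma_3).
\]
So this slope realizes $\Gamma(K)$ exactly when $2r<p$ and $h_J(\gamma_3)=h_0-1$. The surface is then non-orientable, because $pq=3\varepsilon$ would force $p=3$, $r=1$ and $3s=2\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all} for odd $pq$]
An even integer slope $m$ of $J$ has coordinate
\[
\xi(m)=-\frac rp+\frac{\varepsilon}{p(pm-q)}\in[-1,0].
\]
Since $-1\notin\mathcal T_2$, we have $\overline{\xi(m)}=0$. Also $\xi(m)$ is a Farey neighbor of $-r/p$, the coordinate of $\mu$ on $T_2$. As $J$ is integral, $h_2$ is the minimum of the functions $h_J(m)+d(\,\cdot\,,\xi(m))$. Hence
\begin{equation}\label{htwo}
h_2(z)=h_2(0)+|z|/2\qquad(z\in2\mathbb Z).
\end{equation}
By \eqref{Hzero} and Theorem \ref{main}(3), it follows that $c(K)=\nu+h_J(s/r)$ and $H_0=c(K)+d(\,\cdot\,,-1)$. The coordinate $-1$ corresponds to $\rho$.

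Let $H$ be the function claimed to equal $h_K$. As before, $h_K\le H\le H_0$. Suppose that $h_K\ne H$, and take a standard $F$ with $h_K(\alpha)<H(\alpha)$. Then $\sigma=\pm2$, all $y_i\ne0$, and $\eta_1,\eta_2\le1$. By Lemma \ref{disks}, at least one of $G_1,G_2$ has no disk component.

Put $\xi_1=r/p$ and $\xi_2=\xi(m)$, where $m$ is chosen so that $h_2(x_2)=h_J(m)+d(x_2,\xi(m))$. We take $m=0$ if $J$ is trivial. If $G_i$ has a disk component, then $x_i=\xi_i$.

Suppose that $G_i$ has none. If $g_i\ge3$, then \eqref{nodisk} gives $\eta_i\ge k_i-k_i/g_i\ge2$. So $g_i=1$, and $x_i$ has denominator $n$. If $x_i$ were not on the path from $\bar x_i$ to $\xi_i$, then
\[
d(x_i,\xi_i)\ge d(\bar x_i,\xi_i)-\delta(x_i)+2.
\]
This would give $h_i(x_i)\ge h_i(\bar x_i)-\delta(x_i)+2$, and again $\eta_i\ge2$. Therefore $x_i^-<\xi_i<x_i^+$ by Lemma \ref{tree}(3).

In all cases, then, $0<x_1<1$ and $-1<x_2<0$. So $\bar x_1=1$, $\bar x_2=0$ and $\sigma=-2$. Put
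\[
u=x_1,\quad v=-x_2,\quad u_0=\xi_1,\quad v_0=-\xi_2.
\]
Then $v-u=1+y_3\ge1/n$, and $u_0,v_0$ are Farey neighbors.

If $G_1$ has no disk component, then $u^+\ne1$, since $u$ has odd numerator and so $u\ne(n-1)/n$. Hence $u^+$ has denominator at least two, and
\[
u_0<u^+\le u+\frac1{2n}.
\]
Moreover $u^+$ has smaller denominator than $u_0$. Similarly, if $G_2$ has no disk component, then $v^-\ne0$, since $v$ has even numerator. Hence
\[
v_0>v^-\ge v-\frac1{2n},
\]
and $v^-$ has smaller denominator than $v_0$.

Whether or not there are disks, we thus have
\[
u_0<u+\frac1{2n}\le v-\frac1{2n}<v_0.
\]
At least one $G_i$ has no disk, and the corresponding fraction $u^+$ or $v^-$ lies strictly between $u_0$ and $v_0$. Its denominator is smaller than that of $u_0$ or of $v_0$. This is impossible for Farey neighbors, so $h_K=H$.

Finally, a surface realizing $c(K)$ has non-zero slope by Theorem \ref{main}(3). When $J$ is trivial, we also have $c(K)=\Gamma(K)\le(p-1)(|q|-1)$. So the formula for $h_K$ shows that the slope is $\rho$.
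\end{proof}

\section{Uniqueness of the surface}\label{uniq}

We use Rubinstein's theorem that an incompressible one-sided surface in a solid torus is determined up to isotopy by its boundary curve \cite{R}; see also \cite{Ba}.

\begin{lemma}\label{relative}
Let $G,G'$ be surfaces in a solid torus $W$ with the same connected, non-meridional boundary, both realizing $h$ for that slope. Then $G$ and $G'$ are related by an isotopy fixing $\partial W$ pointwise.
\end{lemma}

\begin{proof}
Both surfaces are incompressible and one-sided. So $\varphi(G)=G'$ for a homeomorphism $\varphi$ of $W$ isotopic to the identity. The restriction $\varphi|\partial W$ preserves $\partial G$ and acts trivially on homology. It is therefore isotopic to the identity through homeomorphisms preserving $\partial G$. Extending this isotopy over a collar in which $G'$ is a product, we may assume that $\varphi$ fixes $\partial W$ pointwise. Such a homeomorphism of a solid torus is isotopic to the identity relative to the boundary.
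\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $F$ realize $c(K)$.

\textit{Case 1. $K$ is a torus knot with $pq$ odd.}

By Theorem \ref{all}, $x_3=-1$ and $n=1$, so we can make $F$ standard. Then $x_1,x_2$ are integers, and each $G_i$ has connected boundary. By \eqref{cut} and \eqref{htwo},
\[
c(K)=w_1+w_2\ge h_1(x_1)+h_2(x_2)=c(K)+|x_1-1|/2+|x_2|/2.
\]
So $x_1=1$, $x_2=0$, and $G_i$ realizes $h_i(x_i)$. Neither $x_i$ is the meridian of $M_i$.

We may assume that $F$ meets $\Theta\times S^1$ in a section, whose homotopy class is determined by $x_1,x_2$. Homotopic sections are related by an isotopy that rotates the fibers, and this isotopy extends to $E(K)$. So any two such surfaces can be made to agree on $T_1\cup T_2$. Now apply Lemma \ref{relative} in $M_1$ and in $M_2$.

\textit{Case 2. $K=J_{p,q}$ with $p$ even.}

This includes the remaining torus knots. Here $M_1=V$ and $n=0$. Make $F$ standard with as few circles in $F\cap A$ as possible. It suffices to show that $F\cap A=\emptyset$. Indeed, $F$ then lies in $V$, since $f$ is not an even slope of $M_2$. Its boundary is a core of $A_1$, and Lemma \ref{relative} applies.

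By \eqref{cut} and Lemma \ref{evenbound}, $w_1=c(K)$ and $w_2=1$. Some component $G$ of $G_1$ has an odd number of boundary curves. By Lemma \ref{basic}(2), $1-\chi(G)=c(K)$, and every other component of $G_1$ or $G_2$ is an annulus or a M\"obius band.

We claim that $\partial G$ is connected. A compression of $G$ in $V$ would contradict Lemma \ref{basic}(2). So an outermost arc of intersection of $G$ with a meridian disk of $V$ gives a boundary compression, whose arc on $\partial V$ joins adjacent curves of $\partial G$. If $\partial G$ has three or more curves, these two curves are distinct. Performing the boundary compression and capping off the resulting trivial curve raises $\chi$ by two and leaves an odd number of curves of slope $f$. This again contradicts Lemma \ref{basic}(2), and the claim follows.

Suppose that $F\cap A\ne\emptyset$, and let $M_j$ contain $\partial F$. The component of $G_j$ containing $\partial F$ has another boundary curve, so it is an annulus. Every annulus in $M_j$ of slope $f$ is boundary-parallel. This is standard for a solid torus. For non-trivial $J$ it holds because essential annuli in $E(J)$ have integral or meridional slope \cite[Chapter 15]{BZ}. The curve $f$ generates the homology of the region of parallelism, so this region contains no component of $G_j$ with connected boundary.

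Hence some annulus of $G_j$ is parallel, through a region whose interior misses $F$, to an annulus $B\subset T_j$. The only curve of $\partial G_j$ outside $A$ is $\partial F$, so $B$ contains neither $A$ nor $A_j$. Thus either $B\subset A$, or $B$ runs from $\partial F$ across one component of $\partial A$. Pushing $F$ across the region removes two circles or one circle from $F\cap A$. This contradicts our choice of $F$.
\end{proof}

\section{Examples and comments}\label{ex}

\begin{example}
For a torus knot and an even integer $m$, the least $\beta_1$ of a spanning surface of slope $m$ is
\[
\min\{c(K)+|m-\rho|/2,\ (p-1)(|q|-1)+|m|/2\}.
\]
So the three-dimensional geography of a torus knot, in the sense of Knihs, Patel, Rugg and Sabloff \cite{KPRS}, is the union of the wedges of two surfaces: the Seifert surface and Teragaito's surface. For $T(4,3)$ the formula reads $\min\{2+|m-12|/2,\ 6+|m|/2\}$. In \cite[Section 4]{KPRS} it was left open whether the geography of this knot is larger.
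\end{example}

\begin{example}
For $J=T(2,3)$ we have $h_J(\alpha)=\min\{1+d(\alpha,6),\ 2+d(\alpha,0)\}$. Hence $c(J_{3,2})=h_J(2/3)=3$. Here the minimum is attained only by the term that comes from the Seifert surface of $J$.

For $K=J_{3,19}$ we have $(r,s,\varepsilon)=(1,6,-1)$. So $c(K)=N(2,3)+h_J(6)=2$, with slope $56$. For $K_{5,287}$ we have $(r,s,\varepsilon)=(3,172,-1)$. Its crosscap number is $N(2,5)+c(K)+d(172/3,56)=1+2+2=5$, with slope $1434$.
\end{example}

We showed that $c=\Gamma$ for every cable knot. Since $\Gamma$ is additive under connected sum \cite{MY}, the crosscap number is additive on sums of arbitrary cable knots. This extends \cite[Theorem 1.2]{T} and the corresponding statement for $c$ in \cite[Theorem 4.4]{Y}. Together with Theorems \ref{main}--\ref{sum}, it gives the crosscap number of every graph knot.

One natural question remains: is every knot in $S^3$ integral? We have not been able to decide this, and Theorem \ref{main} does not depend on the answer. An affirmative answer would make the hypothesis of Theorem \ref{all} automatic. The crosscap number of a cable would then be determined by the spanning surfaces of its companion, and in Theorem \ref{main}(3) only the slope $pq+\varepsilon$ would occur.

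\begin{thebibliography}{JRST}

\bibitem[AK]{AK} C. Adams and T. Kindred, \textit{A classification of spanning surfaces for alternating links}, Algebr. Geom. Topol. \textbf{13} (2013), 2967--3007.

\bibitem[Ba]{Ba} L. Bartolini, \textit{Structural properties of bounded one-sided surfaces in link spaces}, arXiv:1101.2603.

\bibitem[BW]{BW} G. E. Bredon and J. W. Wood, \textit{Non-orientable surfaces in orientable $3$-manifolds}, Invent. Math. \textbf{7} (1969), 83--110.

\bibitem[BZ]{BZ} G. Burde and H. Zieschang, \textit{Knots}, 2nd ed., de Gruyter, Berlin, 2003.

\bibitem[C]{C} B. E. Clark, \textit{Crosscaps and knots}, Internat. J. Math. Math. Sci. \textbf{1} (1978), 113--123.

\bibitem[D]{D} X. Du, \textit{On $\mathbb Z_2$-Thurston norms and pseudo-horizontal surfaces in orientable Seifert $3$-manifolds}, arXiv:2101.11154.

\bibitem[F]{F} C. Frohman, \textit{One-sided incompressible surfaces in Seifert fibered spaces}, Topology Appl. \textbf{23} (1986), 103--116.

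\bibitem[HT]{HiT} M. Hirasawa and M. Teragaito, \textit{Crosscap numbers of $2$-bridge knots}, Topology \textbf{45} (2006), 513--530.

\bibitem[IM]{IM} K. Ichihara and S. Mizushima, \textit{Crosscap numbers of pretzel knots}, Topology Appl. \textbf{157} (2010), 193--201.

\bibitem[JRST]{JRST} W. Jaco, J. H. Rubinstein, J. Spreer and S. Tillmann, \textit{Slope norm and an algorithm to compute the crosscap number}, arXiv:2108.07599.

\bibitem[KPRS]{KPRS} J. Knihs, J. Patel, T. Rugg and J. M. Sabloff, \textit{A refinement of the spanning surface defect in $3$ and $4$ dimensions}, arXiv:2602.13186.

\bibitem[MY]{MY} H. Murakami and A. Yasuhara, \textit{Crosscap number of a knot}, Pacific J. Math. \textbf{171} (1995), 261--273.

\bibitem[R]{R} J. H. Rubinstein, \textit{One-sided Heegaard splittings of $3$-manifolds}, Pacific J. Math. \textbf{76} (1978), 185--200.

\bibitem[T]{T} M. Teragaito, \textit{Crosscap numbers of torus knots}, Topology Appl. \textbf{138} (2004), 219--238; arXiv:math/0207203.

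\bibitem[Y]{Y} K. Yanagida, \textit{Antipodal Levine--Tristram signatures, boundary slopes, and the crosscap numbers of a knot}, arXiv:2612.36847.

\end{thebibliography}

\end{document}
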